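\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\diff}{\mathfrak{diff}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Diffeomorphism groups of uniformly disconnected sets\\ and Thompson-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Funar and Neretin proved that the $\cC^1$-diffeomorphisms of a manifold which preserve a sparse Cantor set induce a countable discrete group on it. We give a short proof, based on the orbit of a point of maximal displacement. It treats the line, the circle, embedded arcs and products at once, and applies to every uniformly disconnected compact set. The same argument yields the countability of the smooth mapping class groups, and the identification with Thompson's and Brin's groups for self-similar sets.
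\end{abstract}

\section{Introduction}

Groups of diffeomorphisms of Cantor sets were introduced by Funar and Neretin in \cite{FN}, and studied further in \cite{HM,MM}. The main theorem of \cite{FN} says that these groups are countable and discrete when the Cantor set has large gaps at all scales. The purpose of this note is to derive that theorem from one elementary estimate.

Let $M$ be a smooth second countable manifold, possibly with boundary, and let $C\subset M$ be compact. We write $\Diff^k(M,C)$ for the group of $\cC^k$-diffeomorphisms $\varphi$ of $M$ with $\varphi(C)=C$, in the compact-open $\cC^k$ topology. Their restrictions to $C$ form a group $\diff^k_M(C)$, which carries the quotient topology. A superscript $+$ means that only orientation preserving diffeomorphisms are used.

\section*{A. Countability in general}
\subsection{Sparse and uniformly disconnected sets}

\begin{definition}[\cite{FN}]
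A Cantor set $C\subset\R$ is \emph{sparse}, with constant $\sigma>0$, if between any two points $a<b$ of $C$ there is an open interval of length at least $\sigma(b-a)$ which misses $C$. A Cantor subset of the circle is sparse if it is so in an arc containing it.
\end{definition}

We use the following notion of David and Semmes instead, which does not refer to an order.

\begin{definition}[\cite{DS}]
A set $X\subset\R^N$ is \emph{uniformly disconnected}, with constant $\sigma>0$, if every finite sequence $x_0,\dots,x_m$ in $X$ satisfies
\begin{equation}\label{ud}
\max_{0\le k<m}|x_{k+1}-x_k|\ \ge\ \sigma\,|x_m-x_0|.
\end{equation}
\end{definition}

This property passes to subsets and, with another constant, to bi-Lipschitz images. It therefore makes sense for a compact subset of $M$, by means of any smooth embedding $M\subset\R^N$.

\begin{theorem}\label{main}
Let $C$ be a uniformly disconnected compact subset of $M$. Then every element of $\Diff^1(M,C)$ close enough to the identity fixes $C$ pointwise. The group $\diff^1_M(C)$ is discrete and countable.
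\end{theorem}

This contains the three forms of the theorem of Funar and Neretin, namely Theorems 2, 3 and 4 of \cite{FN}.

\begin{corollary}\label{sparse}
The group $\diff^1_M(C)$ is discrete and countable in each of the following cases:
\begin{enumerate}
\item $M$ is $\R$ or $S^1$, and $C$ is a sparse Cantor set;
\item $C$ is a sparse Cantor subset of an interval which is $\cC^1$-embedded in $M$;
\item $M=\R^d$, and $C$ is a product of $d$ sparse Cantor subsets of $\R$.
\end{enumerate}
\end{corollary}

The proof in \cite{FN}, which is the only one we know of, analyzes germs at a fixed point and then propagates their triviality along the line. Embedded arcs are reduced to the line by projection. Products require a separate induction on the dimension, with tangent cones and Jordan separation. None of these steps is needed here. If a map is close to the identity, then the orbit of its most displaced point moves by almost constant steps, so it must be unbounded unless these steps vanish (Lemma \ref{key}).

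Comparing the displacement of an $m$-th iterate with $m$ times that of the map is a classical device, familiar from arguments excluding small subgroups \cite{MZ} and from Thurston's stability theorem \cite{Th}. The closest rigidity statements outside \cite{FN} concern special maps. Elekes, Keleti and M\'ath\'e proved that the identity is isolated among the affine symmetries of a strongly separated self-affine set, taken on its affine span (\cite{EKM}, Prop.~3.1). Levin \cite{Le} proved finiteness results for holomorphic symmetries of planar attractors.

\subsection{Mapping class groups}

\begin{corollary}\label{mcg}
If $M$ is compact, $C\subset M$ is compact and uniformly disconnected, and $1\le k\le\infty$, then the mapping class group $\pi_0(\Diff^k(M,C))$ is discrete and countable.
\end{corollary}

For sparse subsets of arcs and $k\ge2$, this is obtained in \cite{FN} by first showing that pure mapping classes are compactly supported. We neither use nor reprove that structural result. On surfaces it has a short proof through a lemma of Handel (\cite{HM}, \S2).

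\section*{B. Self-similar families}
\subsection{Local affinity}

Let $s_0,\dots,s_n$, with $n\ge1$, be similarities of $\R^d$ with ratios $\lambda_i<1$. Their attractor is the nonempty compact set $C=\bigcup_i s_i(C)$. We call it \emph{separated} if the sets $s_i(C)$ are pairwise disjoint. Following Malicet and Militon \cite{MM}, consider the group $\cD(C)$ of homeomorphisms of $C$ which agree, near each point, with a $\cC^1$-diffeomorphism between open subsets of $\R^d$.

\begin{theorem}\label{affine}
If $C$ is a separated self-similar set, then every element of $\cD(C)$ agrees near each point of $C$ with an invertible affine map.
\end{theorem}

For central Cantor sets, results of this kind go back to \cite{BMPV}. Our proof rescales the map around a point, a standard method (see \cite{CP,BF,FHR}) which gives an affine map in the limit. Lemma \ref{key} shows that the limit is reached after finitely many steps.

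\subsection{Subsets of the line and their products}

Let now $d=1$ and $s_i(x)=\lambda_ix+a_i$. Suppose that the intervals $I_i=s_i([0,1])$ are disjoint and numbered from left to right, with $s_0(0)=0$ and $s_n(1)=1$. For $1\le\alpha\le n$ let $G_\alpha$ be the open interval between $I_{\alpha-1}$ and $I_\alpha$, and let $g_\alpha$ be its length. Put $\Lambda_{\mathbf k}=\prod_i\lambda_i^{k_i}$. The genericity condition of \cite{FN} asks that one of the following holds:
\begin{enumerate}
\item[(C1)] all the $\lambda_i$ are equal, and all the $g_\alpha$ are equal;
\item[(C2)] \begin{enumerate}
\item[(a)] if $\Lambda_{\mathbf k}g_\alpha=g_\beta$ with $\mathbf k\in\Z^{n+1}$, then $\mathbf k=0$ and $\alpha=\beta$; and
\item[(b)] if a permutation $\pi$ and vectors $\mathbf k_\alpha\in\Z_{\ge0}^{n+1}$ satisfy $g_{\pi(\beta)}/g_\beta=\Lambda_{-\mathbf k_\beta+\frac1n\sum_\alpha\mathbf k_\alpha}$ for all $\beta$, then $\pi=\id$.
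\end{enumerate}
\end{enumerate}
We regard $[0,1]$ also as a proper arc of $S^1$, and as a segment in $S^2=\R^2\cup\{\infty\}$. The groups in the next two statements are defined in section \ref{defs}, as groups of piecewise affine maps of $C$.

\begin{theorem}[cf.\ \cite{FN}, Thm.~6]\label{line}
Assume {\rm(C1)} or {\rm(C2)}. Then $\diff^{1,+}_\R(C)=F_{n+1}$ and $\diff^{1,+}_{S^1}(C)=T_{n+1}$. The group $\diff^{1,+}_{S^2}(C)=\cD(C)$ is $V^\pm_{n+1}$ under {\rm(C1)}, and $V_{n+1}$ under {\rm(C2)}.
\end{theorem}

\begin{remark}
In \cite{FN} the last group is identified with a group $V_C^\pm$ of signed piecewise affine maps, in agreement with Theorem \ref{line}, and then with $V_{n+1}^\pm$ in both cases. Under (C2) no piece can reverse the orientation (Lemma \ref{gaps}), so the sign should be dropped in that case.
\end{remark}

For $\lambda>2$, let $K_\lambda$ be the attractor of $x\mapsto x/\lambda$ and $x\mapsto(x+\lambda-1)/\lambda$. It satisfies (C1).

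\begin{theorem}[\cite{FN}, Thm.~7]\label{dust}
For $d\ge2$, the group $\diff^{1,+}_{\R^d}(K_\lambda^d)$ is the decorated Brin group $dV^{sym}$.
\end{theorem}

\section{Cylinders and Thompson-like groups}\label{defs}

Let $C$ be a separated self-similar set. For a word $w=i_1\cdots i_p$ put $s_w=s_{i_1}\cdots s_{i_p}$ and $\lambda_w=\lambda_{i_1}\cdots\lambda_{i_p}$. The sets $C_w=s_w(C)$ are the \emph{cylinders}. They are open and closed in $C$, and any two are nested or disjoint. Each point of $C$ has an infinite address, whose prefixes name the cylinders containing it.

On the line, put $I_w=s_w([0,1])$ and $\rho(x)=1-x$. The \emph{gaps} of $C$, that is, the bounded components of $\R\setminus C$, are the intervals $s_w(G_\alpha)$. The group $V_{n+1}$ consists of the homeomorphisms of $C$ which have the form $s_vs_w^{-1}$ on each member $C_w$ of some finite partition into cylinders. Its subgroups preserving the linear and the cyclic order are $F_{n+1}$ and $T_{n+1}$. Read on addresses, these are the usual Higman--Thompson groups (see \cite{CFP,Bro}). Under (C1) we have $\rho(C)=C$, and allowing also the pieces $s_v\rho s_w^{-1}$ defines $V_{n+1}^\pm$.

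For a $d$-tuple of words $\mathbf w$, put $s_{\mathbf w}=s_{w_1}\times\dots\times s_{w_d}$, and call $s_{\mathbf w}(K_\lambda^d)$ a \emph{box}. The group $dV^{sym}$ consists of the homeomorphisms of $K_\lambda^d$ which have the form $s_{\mathbf v}Ss_{\mathbf w}^{-1}$ on each member of some finite partition into boxes. Here $S$ is an orientation preserving symmetry of $[0,1]^d$, which may depend on the box. Taking only $S=\id$ gives Brin's group $dV$ \cite{Bri}.

\section{Proof of the countability statements}
\subsection{The displacement lemma}

\begin{lemma}\label{key}
Let $X\subset\R^N$ be compact and uniformly disconnected with constant $\sigma$. If $f:X\to X$ satisfies $\Lip(f-\id)<\sigma$, then $f=\id$.
\end{lemma}

\begin{proof}
Put $u=f-\id$ and $\varepsilon=\Lip(u)$. Let $|u|$ attain its maximum $\delta$ at $x_0$, and let $x_k=f^k(x_0)$. Every step $x_{k+1}-x_k=u(x_k)$ has length at most $\delta$, so \eqref{ud} gives $|x_k-x_0|\le\delta/\sigma$ for all $k$. Hence $|u(x_k)-u(x_0)|\le\varepsilon\delta/\sigma$, and for every $m$
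\[
\frac{\delta}{\sigma}\ \ge\ |x_m-x_0|\ =\ \Bigl|\sum_{k=0}^{m-1}u(x_k)\Bigr|\ \ge\ m\,\delta\Bigl(1-\frac{\varepsilon}{\sigma}\Bigr).
\]
Since $\varepsilon<\sigma$, this forces $\delta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Embed $M$ in $\R^N$, and let $\sigma$ be the constant of $C$. As $\varphi$ tends to the identity in the $\cC^1$ topology, the Lipschitz constant of $u=\varphi-\id$ on $C$ tends to $0$. Indeed, cover $C$ by the interiors of finitely many compact coordinate balls or half-balls, and let $r$ be a Lebesgue number of this cover. For $|x-y|<r$ apply the mean value inequality in one of the charts. For $|x-y|\ge r$ use $|u(x)-u(y)|\le\frac2r\max_C|u|\cdot|x-y|$.

By Lemma \ref{key}, the kernel of the restriction map $\Diff^1(M,C)\to\diff^1_M(C)$ contains a neighborhood of the identity. Its cosets are thus open, and the quotient is discrete. These cosets are disjoint open subsets of the second countable space $\Diff^1(M,C)$, so there are countably many of them. \qed

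\subsection{Proof of Corollary \ref{sparse}}

We only have to check \eqref{ud}. A sequence going from $a$ to $b$ in a sparse subset of $\R$ must jump over an interval of length $\sigma|b-a|$, so such a set is uniformly disconnected. A $\cC^1$-embedding of a compact interval is bi-Lipschitz, which settles the first two cases. In a product, some coordinate of $x_m-x_0$ has absolute value at least $|x_m-x_0|/\sqrt d$. Applying \eqref{ud} to this coordinate settles the third case. \qed

\subsection{Proof of Corollary \ref{mcg}}

Choose a Riemannian metric which is a product near $\partial M$. A $\cC^k$-diffeomorphism $\varphi$ which is $\cC^1$-close to the identity is joined to it by the usual geodesic isotopy $\varphi_t(x)=\exp_x(t\exp_x^{-1}\varphi(x))$. This isotopy does not move the fixed points of $\varphi$. If $\varphi(C)=C$, these include all points of $C$, by Theorem \ref{main}. So the path components of the second countable group $\Diff^k(M,C)$ are open, and there are countably many of them. \qed

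\section{Diffeomorphism groups of self-similar Cantor sets}
\subsection{Proof of Theorem \ref{affine}}

Let $\Delta$ be the diameter of $C$, and let $\eta>0$ be the least distance between two of the sets $s_i(C)$. If $w$ is the longest common prefix of the addresses of $x\ne y$, then
\begin{equation}\label{prefix}
\eta\lambda_w\le|x-y|\le\Delta\lambda_w .
\end{equation}
It follows that $\dist(C_{wi},C\setminus C_{wi})\ge\eta\lambda_w$ for every word $w$ and letter $i$. A sequence from $x$ to $y$ must leave the cylinder $C_{wi}$ containing $x$, so $C$ is uniformly disconnected with constant $\eta/\Delta$.

Let $h\in\cD(C)$. By compactness, $h$ and $h^{-1}$ are $L$-Lipschitz for some $L$. Fix $x\in C$, and a local $\cC^1$-diffeomorphism $f$ which agrees with $h$ near $x$. Let $w_k$ be the prefix of length $k$ of the address of $x$, and let $v_k$ be the longest word with $h(C_{w_k})\subset C_{v_k}$. The diameter of $h(C_{w_k})$ lies between $\Delta\lambda_{w_k}/L$ and $L\Delta\lambda_{w_k}$. By \eqref{prefix} it also lies between $\eta\lambda_{v_k}$ and $\Delta\lambda_{v_k}$. So the ratios $r_k=\lambda_{w_k}/\lambda_{v_k}$ are bounded away from $0$ and $\infty$.

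For large $k$ the maps
\[
f_k=s_{v_k}^{-1}\circ f\circ s_{w_k}
\]
are defined on a fixed closed ball $B\supset C$. They send $C$ into $C$ and are uniformly bi-Lipschitz there. Up to orthogonal factors on each side, which depend only on $k$, we have $Df_k(z)=r_k\,Df(s_{w_k}(z))$. As $s_{w_k}(B)$ shrinks to $x$, a subsequence of $(f_k)$ converges in $\cC^1(B)$ to an invertible affine map $A$.

The distance from $h(C_{w_k})$ to the rest of $C$ is at least $\eta\lambda_{w_k}/L$. Hence the distance from $f_k(C)$ to the rest of $C$ is at least $\eta r_k/L$, which is bounded below. So the sets $f_k(C)$ are unions of cylinders of one fixed word length. There are finitely many such unions, and we may assume that $f_k(C)=E$ is constant along the subsequence.

Now $f_kf_l^{-1}$ maps $E$ to itself, and
\[
\Lip\bigl((f_kf_l^{-1}-\id)|_E\bigr)\le\Lip\bigl((f_k-f_l)|_C\bigr)\,\Lip\bigl(f_l^{-1}|_E\bigr)\longrightarrow0\qquad(k,l\to\infty).
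\]
By Lemma \ref{key}, $f_k=f_l$ on $C$ for large $k$ and $l$ in the subsequence. Thus $f_k=A$ on $C$, and $h=s_{v_k}As_{w_k}^{-1}$ on the neighborhood $C_{w_k}$ of $x$. \qed

\subsection{Proof of Theorem \ref{line}}

It remains to see which affine maps can occur. This is read off from the lengths of gaps, as in \cite{FN}.

\begin{lemma}\label{gaps}
Assume {\rm(C1)} or {\rm(C2)}. Let $A$ be an invertible affine map of $\R$ which sends a cylinder $C_u$ onto an open subset of $C$. Then for every sufficiently long word $w$ beginning with $u$, there is a word $v$ such that $As_w=s_v$ or $As_w=s_v\rho$. The second case occurs only under {\rm(C1)}.
\end{lemma}

\begin{proof}
The set $A(C_u)$ is at positive distance from the rest of $C$. So for long $w$ we have $A(I_w)\cap C=A(C_w)$, and $A$ sends the gaps lying in $I_w$ to gaps. Write $As_w(G_\alpha)=s_{v_\alpha}(G_{\pi(\alpha)})$. If $\mu$ is the slope of $A$, then
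\begin{equation}\label{lengths}
|\mu|\,\lambda_w\,g_\alpha=\lambda_{v_\alpha}\,g_{\pi(\alpha)},\qquad 1\le\alpha\le n.
\end{equation}

Under (C1) this reads $|\mu|\lambda_w=\lambda_{v_\alpha}$. The two intervals $I_{wi}$ adjacent to the gap $s_w(G_\alpha)$ are therefore sent to the two intervals of length $\lambda_{v_\alpha}\lambda_0$ adjacent to its image, and these have the form $I_{v_\alpha j}$. Thus $A$ maps every $I_{wi}$ onto some $I_v$, which is the claim for the words $wi$.

Under (C2), condition (a) and \eqref{lengths} show that $\pi$ is injective, hence a permutation. Multiplying the equations \eqref{lengths} gives $(|\mu|\lambda_w)^n=\prod_\alpha\lambda_{v_\alpha}$. Substituting this back into \eqref{lengths} gives the relation in (b), where $\mathbf k_\alpha$ counts the letters of $v_\alpha$. So $\pi=\id$. If $\mu>0$, then $As_w$ and $s_{v_1}$ are increasing affine maps with the same image of $G_1$, and so they are equal.

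Suppose finally that (C2) holds and $\mu<0$. The point $s_w(0)$ is isolated from the left in $C$. Its image under $A$ is then isolated from the right, so it equals $s_v(1)$ for some word $v$. Write $As_{w0^j}(G_1)=s_{t_j}(G_{\beta_j})$. These gaps tend to $s_v(1)$ from the left, so the number of letters $n$ in $t_j$ tends to infinity. But their lengths are a constant times $\lambda_0^j$, so by (a) this number does not depend on $j$. This is a contradiction.
\end{proof}

By Theorem \ref{affine}, compactness and Lemma \ref{gaps}, the group $\cD(C)$ is $V_{n+1}^\pm$ under (C1) and $V_{n+1}$ under (C2).

An orientation preserving diffeomorphism of $(\R,C)$ or $(S^1,C)$ restricts to a locally increasing element of $\cD(C)$ which respects the linear or the cyclic order. This restriction lies in $F_{n+1}$ or $T_{n+1}$, respectively. Conversely, an element of one of these groups is given by increasing affine maps on finitely many disjoint intervals, whose images are disjoint and in the same linear or cyclic order. It extends smoothly across the complementary intervals.

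For the sphere we argue as in \cite{MM}, \S2. Let $\varphi$ be a diffeomorphism of $(S^2,C)$, written as $(\varphi_1,\varphi_2)$ near $C$. Since $C$ has no isolated points, $\partial_x\varphi_2=0$ on $C$. Hence $\partial_x\varphi_1\ne0$ on $C$, and the map $x\mapsto\varphi_1(x,0)$ shows that $\varphi|_C\in\cD(C)$.

For the converse we use the disk theorem (\cite{Hi}, Ch.~8, \S3, applied to one disk at a time): in a connected oriented manifold without boundary of dimension $d\ge2$, any two orientation preserving smooth embeddings of a finite disjoint union of closed $d$-disks differ by an ambient diffeomorphism isotopic to the identity. Extend each affine piece $A$ of an element of $\cD(C)$ to $(x,y)\mapsto(Ax,\pm y)$, with the sign which preserves the orientation. Restrict this extension to a thin disk around the corresponding interval $I_w$. These disks are disjoint, and so are their images, so the disk theorem provides the required diffeomorphism. \qed

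\subsection{Proof of Theorem \ref{dust}}

The set $C=K_\lambda^d$ is separated and self-similar, and its cylinders are boxes. Let $\varphi\in\Diff^{1,+}(\R^d,C)$. By Theorem \ref{affine}, there is a finite partition of $C$ into boxes on each of which $\varphi$ agrees with an invertible affine map. Fix one such box $Q$, with its map $A$. Each point of $Q$ is a limit of points of $Q$ along every coordinate direction. So the linear part of $A$ equals $D\varphi$ on $Q$, and $A$ preserves the orientation.

For $p\in C$, let $\Gamma(p)$ be the convex cone generated by the vectors $q-p$, with $q$ in a small neighborhood of $p$ in $C$. It is a product of $d$ factors $\R$, $\R_+$ or $\R_-$, according to the sides from which $K_\lambda$ accumulates at the coordinates of $p$. For $p\in Q$, the linear part of $A$ sends $\Gamma(p)$ onto $\Gamma(Ap)$. At the lowest corner of $Q$ we have $\Gamma(p)=\R_+^d$. Then $\Gamma(Ap)$ contains no line, so it is an orthant. Since edges go to edges, the linear part of $A$ permutes the coordinate axes.

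Thus $A$ is a product $A_1\times\dots\times A_d$ of affine maps of $\R$, followed by a permutation of the coordinates. As $A(Q)$ is open in $C$, each $A_i$ sends the $i$-th factor of $Q$ onto an open subset of $K_\lambda$. By Lemma \ref{gaps}, after subdividing $Q$ the map $A$ has the form $s_{\mathbf v}Ss_{\mathbf w}^{-1}$, with $S$ a symmetry of the cube. This symmetry preserves the orientation because $A$ does. So $\varphi|_C\in dV^{sym}$.

Conversely, disjoint boxes have disjoint convex hulls. The disk theorem, applied to small smooth convex neighborhoods of these hulls, extends every element of $dV^{sym}$ to an orientation preserving diffeomorphism of $\R^d$. \qed

\section{Examples and limits of the method}

\subsection{The constant in Lemma \ref{key}}
The vertices of a regular $m$-gon form a uniformly disconnected set with constant $\sigma=\sin(\pi/m)$. The rotation $f$ through $2\pi/m$ satisfies $\Lip(f-\id)=2\sigma$. So the threshold in Lemma \ref{key} is optimal up to a factor of $2$, even for isometries.

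\subsection{The hypotheses of Theorem \ref{main}}
Some condition on $C$ is necessary, since there are Cantor subsets of $\R$ for which $\diff^\infty_\R(C)$ is uncountable (\cite{FN}, \S5.1). Differentiability is necessary too. By \eqref{prefix}, each of the uncountably many automorphisms of the rooted binary tree induces a bi-Lipschitz homeomorphism of $K_\lambda$. Lemma \ref{key} still applies to these maps, but the space of Lipschitz maps is not separable.

\end{document}
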